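# The Complexity of Contracts Without PCPs or Separation Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Roughgarden and Talgam-Cohen proved a dichotomy for contract design with product distributions over exponentially many outcomes. With a constant number of actions, one can efficiently find an approximately incentive-compatible contract that earns at least the exact optimum. With arbitrarily many actions, every constant-factor approximation is NP-hard. We give short, self-contained proofs of both halves. The hardness proof reduces from plain SAT instead of using Håstad's 7/8 theorem. The algorithm rounds the outcome space once and solves an explicit linear program, with no duality or separation oracle. The simpler reduction also improves the hardness factor from any constant to $(1-o(1))n$, where $n$ is the number of actions, and this is asymptotically tight.

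## 1. Model and previous results

We use the model of [1]. There are $m$ items with rewards $r_j\ge0$. An *outcome* is a string $s\in\{0,1\}^m$, with reward $r(s)=\sum_j r_js_j$. The agent has $n$ actions. Action $a$ has a cost $c_a$ and a product distribution $q_a$ on outcomes, given by its $m$ marginals. All input numbers are rationals written in binary.

Let $R_a$ be the expected reward of action $a$, let $W_a=R_a-c_a$ be its *welfare*, and let $W=\max_aW_a$. The conventions of [1] are:

- $0\le c_a\le R_a\le1$ for every $a$, and some action has cost zero.
- No action is dominated: the actions can be ordered so that rewards and costs both strictly increase.

A *contract* is a function $p:\{0,1\}^m\to\mathbb R_{\ge0}$, represented by listing its nonzero values. Under action $a$, the expected payment and the principal's *payoff* are
$$P_a=\sum_s q_a(s)p(s),\qquad \Pi_a=R_a-P_a.$$
The agent's utility is $P_a-c_a=W_a-\Pi_a$. The pair $(p,a)$ is *$\delta$-incentive compatible* ($\delta$-IC) if
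$$P_a-c_a+\delta\ge P_b-c_b\qquad\text{for every action }b.$$
Let $\mathrm{OPT}_\delta$ be the largest payoff of a $\delta$-IC pair. We write IC for $0$-IC and $\mathrm{OPT}$ for $\mathrm{OPT}_0$. Optimizing over pairs amounts to breaking ties in the principal's favour. Let $M_a$ be the least expected payment $P_a$ among IC pairs $(p,a)$, or $\infty$ if there is no such pair. Then $\mathrm{OPT}=\max_a(R_a-M_a)\ge0$.

The zero-cost action gives the agent nonnegative utility, so every $\delta$-IC pair satisfies
$$\Pi_a\le W_a+\delta. \tag{1}$$

### The known dichotomy

The two halves of the main theorem of [1] are as follows. Theorem numbers refer to its arXiv version of February 2020.

**(H) Hardness** [1, Theorems 4.1 and 4.2]. *Fix an integer $k\ge2$ and constants $\delta,\varepsilon$ with $0\le\delta\le20^{-k}$ and $0<\varepsilon-2\delta^{1/k}\le3/20$. It is NP-hard to distinguish $\mathrm{OPT}=W$ from $\mathrm{OPT}_\delta\le(1/k+\varepsilon)W$.*

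In particular, $\mathrm{OPT}$ is NP-hard to approximate within any constant. Also, for real $\kappa\ge5$ and $\delta\le(4\kappa)^{-\kappa}$, it is NP-hard to find a $\delta$-IC pair with payoff above $(2/\kappa)\mathrm{OPT}$ [1, Corollaries 4.1 and 4.2].

**(A) Algorithm** [1, Theorem 3.1 and Corollary 3.1]. *Fix $n$. Given $\delta>0$ and an action $i$ that can be implemented without loss (that is, $M_i\le R_i$), one can find a $\delta$-IC pair $(p,i)$ with $P_i\le M_i$ in time polynomial in the input size and $1/\delta$. Hence one can find a $\delta$-IC pair with payoff at least $\mathrm{OPT}$.*

Recent surveys [4, 5] refer to [1] for this model, and I know of no other proof of (H) or (A).

## 2. What is new

We derive (H) from the following reduction.

**Theorem 1.** *Given a CNF formula $\varphi$ with $N\ge1$ non-tautological clauses, an integer $k\ge2$ and a rational $\gamma\in(0,1/4]$, one can construct an instance with $N+k$ actions and $W>0$ such that:*

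- *if $\varphi$ is satisfiable, then $\mathrm{OPT}=W$;*
- *if $\varphi$ is unsatisfiable, then $\mathrm{OPT}_\delta\le(1+4\gamma)W/k$ for all $0\le\delta\le\gamma^k$.*

*The construction takes time polynomial in $|\varphi|$, $k$ and the bit length of $\gamma$.*

The proof of (H) in [1] starts from Håstad's optimal inapproximability theorem for MAX-3SAT [3], and so depends on the PCP theorem. It analyses a "SAT setting" and a "gap setting", forms their product, and maps contracts back to the gap setting in two different ways. Our proof uses the NP-hardness of SAT and one pointwise inequality between distributions.

Two ingredients are borrowed. The encoding of a clause as a product distribution is from [1]. The geometric ladder of actions is a variant of the equal-revenue example of [2], which [1] also uses. The new ingredient is a *rare flag* item, which makes one violated clause do the work for which [1] needs almost one eighth of all clauses.

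**Theorem 2.** *Fix $n$. Given an action $i$ and a rational $\delta\in(0,1]$, one can compute, in time polynomial in the input size and $1/\delta$, a contract with $P_i\le M_i$ and*
$$(1+\delta)P_i-c_i\ge P_a-c_a\qquad\text{for all }a\ne i. \tag{2}$$
*Consequently, (A) holds.*

The proof of (A) in [1] builds an approximate separation oracle for the dual linear program, strengthens that dual, runs the ellipsoid method inside a binary search, and recovers a primal solution from the separating hyperplanes. The oracle is a rounding dynamic program [1, Appendix C], in the tradition of [6, 7]. We keep this rounding idea. The new observation is that a single run yields a small set of outcomes that can simulate *every* contract. This makes the dual and all the steps built on it unnecessary.

Theorem 1 allows $k$ to grow with the input. It therefore removes the "barrier to going beyond constant" factors described in [1, Section 4.1]. Section 5 shows that the resulting bounds are tight, and includes a short proof of a stronger form of the linear-contract theorem of [1].

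The only outside facts used in the proofs are that SAT is NP-hard and that explicit linear programs can be solved in polynomial time.

## 3. Hardness

### Proof of Theorem 1

**Construction.** Let $\varphi$ have $v$ variables and clauses $C_1,\dots,C_N$. Put
$$\tau=\gamma^{k-1},\qquad \rho=\tau^2/N.$$
An outcome is a triple $(x,y,z)$, consisting of an assignment $x\in\{0,1\}^v$, a success bit $y$ and a flag $z$. Its reward is $y$.

There are $k$ actions called *rungs*, and one action for each clause. Under each action, $x$, $y$ and $z$ are independent and distributed as in the table. The cost of an action is defined to be its expected reward minus the listed welfare.

| Action | $R=\Pr[y=1]$ | Welfare | Distribution of $x$ | $\Pr[z=1]$ |
|---|---|---|---|---|
| rung $i$, $1\le i<k$ | $\gamma^{k-i}$ | $i\tau$ | uniform | $0$ |
| rung $k$ | $1$ | $k\tau$ | uniform | $\rho$ |
| clause $C_t$ | $(1+t/N)\tau$ | $\tau$ | uniform among assignments violating $C_t$ | $1$ |

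These are product distributions, because violating a clause fixes its variables and leaves the others free. All numbers have polynomial bit length, and $W=k\tau$.

Rung 1 has reward $\tau$ and cost $0$. Clause $C_t$ has reward in $(\tau,2\tau]$ and cost $t\tau/N\le\tau$. Each step up the ladder raises the reward by at least $3\tau$, and hence the cost by at least $2\tau$. So rewards and costs strictly increase along the order $1,C_1,\dots,C_N,2,\dots,k$, and all conventions of the model hold. (The term $t/N$ serves only to avoid dominated actions.)

The idea is that a flagged satisfying assignment proves that the agent chose the top rung. Any other flagged outcome is far more likely under some cheap clause action, so the principal cannot usefully pay for it.

**Satisfiable case.** Let $x^*$ satisfy $\varphi$. Pay $2^vc_k/\rho$ for the outcome $(x^*,1,1)$ and nothing otherwise. Then $P_k=c_k$, so rung $k$ gives the agent utility zero. Every other action is paid nothing, since lower rungs never raise the flag and clause actions never produce $x^*$. Thus rung $k$ is IC with payoff $W$. By (1), $\mathrm{OPT}=W$.

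**Unsatisfiable case.** Let $(p,a)$ be $\delta$-IC, where $\delta\le\gamma^k=\gamma\tau$. We must show that $\Pi_a\le(1+4\gamma)\tau$. If $a$ is rung 1 or a clause, this follows from (1). So let $a$ be a rung $i\ge2$. We may assume $P_i\le1$, since otherwise the payoff is negative.

For each clause $C$, the incentive constraint against $C$ gives
$$P_C\le P_i-c_i+c_C+\delta\le1-2\tau+\tau+\gamma\tau\le1. \tag{3}$$

We claim that every outcome $s=(x,y,z)$ satisfies
$$\gamma\,q_i(s)\le q_{i-1}(s)+\frac{\gamma\tau}{N}\sum_{t=1}^N q_{C_t}(s). \tag{4}$$

- Suppose $z=0$. Both rungs draw $x$ uniformly, and rung $i-1$ always has $z=0$. For the bit $y$ we have $\gamma R_i=R_{i-1}$ and $\gamma(1-R_i)\le1-R_{i-1}$. Hence $\gamma q_i(s)\le q_{i-1}(s)$.
- Suppose $z=1$. The left side of (4) is zero unless $i=k$ and $y=1$, in which case it equals $\gamma\rho2^{-v}=(\gamma\tau/N)\cdot\tau2^{-v}$. The assignment $x$ violates some clause $C$, and for that clause $q_C(s)\ge\tau2^{-v}$.

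This proves (4). Multiply it by $p(s)\ge0$, sum over $s$, and use (3). The result is $\gamma P_i\le P_{i-1}+\gamma\tau$. Since $R_{i-1}=\gamma R_i$, this says that
$$\Pi_{i-1}\le\gamma\Pi_i+\gamma\tau.$$
The incentive constraint against rung $i-1$ reads $i\tau-\Pi_i+\delta\ge(i-1)\tau-\Pi_{i-1}$. Therefore
$$\Pi_i\le\tau+\delta+\Pi_{i-1}\le(1+2\gamma)\tau+\gamma\Pi_i.$$
Since $\gamma\le1/4$, we conclude that
$$\Pi_i\le\frac{1+2\gamma}{1-\gamma}\,\tau\le(1+4\gamma)\tau.\qquad\blacksquare$$

### Choosing the parameters

**Corollary 3.** *Each of the following problems is NP-hard.*

1. *For a fixed integer $k\ge2$ and fixed $0<\varepsilon<1/2$ and $0\le\delta<(\varepsilon/2)^k$: distinguish $\mathrm{OPT}=W$ from $\mathrm{OPT}_\delta\le(1/k+\varepsilon)W$.*
2. *For a fixed integer $k\ge3$ and fixed $0\le\delta\le4^{-k}$: find a $\delta$-IC pair with payoff above $(2/k)\mathrm{OPT}$.*
3. *For fixed $\eta\in(0,1)$: approximate $\mathrm{OPT}$ within a factor $n-n^\eta$.*

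*Proof.* In each case we reduce from SAT by Theorem 1.

1. Fix a rational $\gamma\in(\delta^{1/k},\varepsilon/2]$. Then $\delta\le\gamma^k$ and $(1+4\gamma)/k\le1/k+\varepsilon$.
2. Take $\gamma=1/4$. The payoff of such a pair exceeds $2W/k$ if and only if $\varphi$ is satisfiable.
3. Take $k=(N+1)^{\lceil1/\eta\rceil}$ and $\gamma=1/(4k)$. The construction takes polynomial time, and $n=N+k$ satisfies $n^\eta\ge N+1$. The values of $\mathrm{OPT}$ in the two cases differ by a factor of at least
$$\frac{k}{1+1/k}>k-1=n-(N+1)\ge n-n^\eta.\qquad\blacksquare$$

Part 1 contains (H), whose hypotheses imply $\delta<(\varepsilon/2)^k$ and $\varepsilon\le1/4$. Part 2 with $k=\lceil\kappa\rceil$ contains [1, Corollary 4.2], because $(4\kappa)^{-\kappa}\le4^{-\kappa-1}\le4^{-k}$.

Section 4 of [1] also uses (2) as a multiplicative definition of $\delta$-IC. Our bounds cover that definition too. A pair that satisfies (2) and has nonnegative payoff has $P_i\le1$, so it is $\delta$-IC in the additive sense.

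## 4. A constant number of actions

Let $B\ge1$ be such that every input marginal has denominator at most $2^B$.

**Lemma 4.** *Fix $n$, and let $\delta\in(0,1]$ be rational. In time polynomial in the input size and $1/\delta$, one can compute a set $F$ of $O(m^2B/\delta)^n$ outcomes with the following property. For every contract $p^*$, with expected payments $P_a^*$, there is a contract $p$ supported on $F$ such that*
$$e^{-\delta/2}P_a^*\le P_a\le P_a^*\qquad\text{for every action }a.$$

*Proof.* Put $\beta=1+\delta/(4m)$. Let $q_{a,j}(b)$ be the probability that $s_j=b$ under action $a$, and define
$$\ell_{a,j}(b)=\left\lfloor\log_\beta\frac1{q_{a,j}(b)}\right\rfloor,$$
with value $\infty$ when the probability is zero. Each finite value is at most $B/\log_2\beta\le4mB/\delta$, and can be computed exactly by comparison with powers of $\beta$.

The *label* of a string $s\in\{0,1\}^h$, where $h\le m$, is the vector with one coordinate $\sum_{j\le h}\ell_{a,j}(s_j)$ for each action $a$. There are at most $(4m^2B/\delta+2)^n$ labels.

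We find one outcome for each attainable label as follows. Start with the empty string. In each of $m$ rounds, extend every current string by $0$ and by $1$, and keep one extension per label. Within a round, the label of an extension depends only on the old label and the new bit. By induction, every label attained on $\{0,1\}^h$ is represented after round $h$. Let $F$ be the final set, and let $f(s)\in F$ be the outcome with the same label as $s$.

If coordinate $a$ of this label is $L$, then both $q_a(s)$ and $q_a(f(s))$ lie in $[\beta^{-L-m},\beta^{-L}]$. Both are zero if $L=\infty$. Hence
$$\beta^{-2m}q_a(s)\le\beta^{-m}q_a(f(s))\le q_a(s). \tag{5}$$
Now move each payment $p^*(s)$ to the outcome $f(s)$ and scale it by $\beta^{-m}$. That is, set
$$p(u)=\beta^{-m}\sum_{s:\,f(s)=u}p^*(s).$$
Multiplying (5) by $p^*(s)$ and summing over $s$ gives $\beta^{-2m}P_a^*\le P_a\le P_a^*$. Finally, $\beta^{2m}\le e^{\delta/2}$. $\blacksquare$

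### Proof of Theorem 2

Compute $F$, and minimize $P_i$ subject to (2) over contracts supported on $F$. This is an explicit linear program with $|F|$ nonnegative variables, $n-1$ further constraints, and coefficients of polynomial bit length.

Note that $(1+\delta)e^{-\delta/2}>1$ for $\delta\in(0,1]$. Applying Lemma 4 to a sufficiently large constant contract therefore shows that the program is feasible.

If $M_i<\infty$, apply Lemma 4 to a contract $p^*$ that attains $M_i$. The resulting contract has $P_i\le M_i$, and for every $a\ne i$,
$$(1+\delta)P_i-c_i\ \ge\ P_i^*-c_i\ \ge\ P_a^*-c_a\ \ge\ P_a-c_a.$$
So the optimum of the program is at most $M_i$, as claimed.

To deduce (A) we may assume $\delta\le1$. As in [1], condition (2) implies that $(p,i)$ is $\delta$-IC whenever $P_i\le1$. This holds if $M_i\le R_i$, which gives the first assertion of (A).

For the second, solve the program for every $i$ and keep the pair with the largest payoff. That payoff is at least $\max_i(R_i-M_i)=\mathrm{OPT}\ge0$. The chosen pair therefore has $P_i\le R_i\le1$, and it is $\delta$-IC. $\blacksquare$

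## 5. The hardness factors are tight

A *linear* contract pays $p(s)=\alpha r(s)$ and is represented by the number $\alpha\in[0,1]$. The best IC linear contract can be found in polynomial time and earns at least $W/n$ [2]. So the factor $n-n^\eta$ in Corollary 3 is asymptotically optimal.

For $\delta$-IC contracts, [1, Theorem 5.1] shows that, for every $\theta\in(0,1)$, a linear contract approximates $W$ within the factor
$$\frac{\lceil\log_{1+\delta}(1/\theta)\rceil+1}{1-\theta}.$$
This factor is at least $1+1/\delta$, because $\log_{1+\delta}(1/\theta)\ge(1-\theta)/\delta$. The next proposition therefore implies that theorem. (For $\delta>1$, apply it with $\delta=1$.) The proof uses the upper-envelope method of [2, 8]. It relies on the additive definition of $\delta$-IC, which is the one in which that theorem is stated.

**Proposition 5.** *For $\delta\in(0,1]$, the best $\delta$-IC linear contract has payoff at least $W/(1+\ln(1/\delta))$. For rational $\delta$ it can be found in polynomial time.*

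*Proof.* The best payoff $\Pi$ is found by solving a linear program in the single variable $\alpha$ for each action.

Let $a$ maximize welfare. If $R_a\le\delta$, then $a$ is $\delta$-IC at $\alpha=0$, so $\Pi\ge R_a\ge W$ and we are done. Otherwise take $\alpha=1-\delta/R_a$. Action $a$ then gives the agent $W-\delta$, and no action gives more than $W$. So $a$ is $\delta$-IC with payoff $\delta$, and $\Pi\ge\delta$.

Let $U(\alpha)=\max_b(\alpha R_b-c_b)$. This function is continuous and piecewise linear, with $U(0)=0$ and $U(1)=W$. Away from breakpoints, $U'(\alpha)$ is the expected reward of an action that is IC at $\alpha$. Thus $U'(\alpha)\le1$ and $(1-\alpha)U'(\alpha)\le\Pi$. It follows that
$$W=\int_0^1U'(\alpha)\,d\alpha\le\int_0^{1-\delta}\frac{\Pi}{1-\alpha}\,d\alpha+\delta\le\Pi\bigl(\ln(1/\delta)+1\bigr).\qquad\blacksquare$$

Combine this with part 2 of Corollary 3, taking $k=\lfloor\log_4(1/\delta)\rfloor$. Unless $\mathrm P=\mathrm{NP}$, the best approximation to $\mathrm{OPT}$ achievable in polynomial time by $\delta$-IC contracts, for small fixed $\delta>0$, is $\Theta(\log(1/\delta))$.
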